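\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{A short proof of the law of large numbers\\ for gossip processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a gossip process, information spreads locally at constant speed, and
occasionally jumps to a randomly chosen place. Barbour and Reinert proved that
the informed proportion of space follows a fixed curve with a random time
shift, up to a polynomially small error, uniformly in time. We give a short,
self-contained proof of their theorem, with explicit exponents. A single
martingale shows that the informed proportion nearly solves the integral
equation of the limit curve, and a linear Gronwall inequality then carries the
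initial branching approximation through the whole evolution.
\end{abstract}

\section{Introduction}\label{intro}

Aldous~\cite{Aldous} studied several percolation models for the spread of news.
In one of them, transmission between neighbours on a torus is supplemented by
rare transmissions between randomly chosen sites, and he argued heuristically
that the informed proportion should solve a nonlinear integral equation.
Chatterjee \& Durrett~\cite{CD} proved such a limit law for a continuum version
of the model on the two-dimensional torus. Barbour \& Reinert~\cite{BR} extended
it to homogeneous manifolds of any dimension, expressed the limit curve through
the Laplace transform of a branching process limit, and bounded the error
uniformly in time. Gaussian fluctuations were later obtained by Barbour \&
R\"ollin~\cite{BRo}. Our purpose is to give a simpler proof of the main theorem
of~\cite{BR}.

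The setting is that of~\cite{BR}. Let $C$ be a closed homogeneous Riemannian
manifold of dimension $d\ge1$ and volume~$L$. Let $\KK(P,s)$ be the closed ball
with centre~$P$ and radius~$s$ in a geodesic metric on~$C$, which need not be
the intrinsic one. Its intrinsic volume $v_s$ does not depend on~$P$, and there
are constants $v,\gamma>0$ and $c_g\ge0$ such that
\begin{equation}\label{volumes}
  \Bigl|\frac{v_s}{v s^d}-1\Bigr|\ \le\ c_g\{s(v/L)^{1/d}\}^{\gamma},\qquad s>0.
\end{equation}
The process starts from a point $P_0$ at time~$0$. A contact made at~$P$ at
time~$s$ creates an \emph{island}, which occupies $\KK(P,t-s)$ at each time
$t\ge s$; the starting point counts as a contact. Let $V(t)$ be the volume of
the union of all islands at time~$t$, with $V(t)=0$ for $t<0$. New contacts are
made at rate $\rho V(t)$, at independent, uniformly distributed points of~$C$.
Define
\[
  \lambda_0:=(d!\,\rho v)^{1/(d+1)},\qquad \Lambda:=L\lambda_0^d/v,\qquad
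  C_d:=d!/(d+1).
\]

The result, stated as Theorem~\ref{main} below, is that of
\cite[Theorem~3.2]{BR}: there is a random variable~$U$ such that
\begin{equation}\label{goal}
  \pr\Bigl[\sup_x\bigl|L^{-1}V(\lambda_0^{-1}\{\log\Lambda+x\})
     -h_d(x+\log C_d+U)\bigr|>4\Lambda^{-a_1}\Bigr]\ \le\ c\Lambda^{-a_2},
\end{equation}
for some $a_1,a_2>0$ and $c<\infty$. Here $e^U$ is distributed as the martingale
limit~$W$ of a branching process that depends only on~$d$, and
$h_d(x):=1-\ex\exp\{-e^xW\}$. We show that the supremum has expectation at most
$c\Lambda^{-b/4}$, where
\begin{equation}\label{b-def}
  b\ :=\ \min\Bigl\{\frac14,\ 1-\cos\frac{2\pi}{d+1},\ \frac{\gamma}{3d}\Bigr\},
\end{equation}
so that one can take $a_1=a_2=b/8$.

The proof in~\cite{BR} computes two conditional moments of $V(t)$ by
intersecting the process with one or two processes run backwards in time. This
needs Poisson approximation for the number of intersections, control of the
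`ghost' islands of the approximating branching processes, pathwise growth
bounds, and upper and lower branching processes to allow for curvature. None of
these is used here. We fix~$t$, and reveal in order of birth the islands as they
will be at time~$t$. On average, each removes from the uncovered set a fraction
equal to its own relative volume. This gives a martingale, which shows that
$V/L$ nearly satisfies the same integral equation as~$h_d$
(Lemma~\ref{avrami}). It then suffices to compare $V/L$ with the shifted curve
in mean, by a Gronwall inequality. Overlaps enter only through one Bonferroni
inequality, and there is no conditioning on the early history of the process.

Several of the ingredients are familiar. The exponential formula in
Lemma~\ref{avrami} is a version, for a random birth rate, of the
crystallization formula of Kolmogorov~\cite{Kol}, also associated with Johnson,
Mehl and Avrami. The same idea underlies the argument of~\cite{CD}, where it is
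applied generation by generation. The martingale limit~$W$ and the use of roots
of unity appear in \cite{CD,BR,BRo}, and Lemma~\ref{h-lemma}\,(1) and the lower
tail bound for~$W$ are in~\cite{BR}; we include short proofs. The coupling is
the Poisson embedding of Br\'emaud \& Massouli\'e~\cite{BM}, and its combination
with resolvents and Gronwall inequalities is standard for Hawkes
processes~\cite{DFH}. A branching phase followed by a randomly shifted
deterministic phase is also the scheme of~\cite{CD} and of Barbour, Hamza, Kaspi
\& Klebaner~\cite{BHKK}. Our last step is the usual comparison of Kolmogorov and
Wasserstein distances~\cite{Ross}.

Section~\ref{branching} treats times up to about
$\frac34\lambda_0^{-1}\log\Lambda$, and Section~\ref{deterministic} treats later
times and proves the theorem. We do not consider the further results
of~\cite{BR} on small worlds, complete coverage and manifolds with boundary.

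\section{The branching phase}\label{branching}

From now on, time is measured in units of $\lambda_0^{-1}$, and $c$ denotes a
finite constant, depending only on $d$, $\gamma$ and $c_g$, whose value may
change from line to line. Write $r:=d+1$ and $\beta:=1-b$, so that
$3/4\le\beta<1$ and $\beta\ge\cos(2\pi/r)$. Convolutions are taken over the
whole real line.

Let $k(u):=u^d/d!$ for $u\ge0$, and $k(u):=0$ for $u<0$. Then
\begin{equation}\label{k-exp}
  \int_0^\infty k(u)e^{\alpha(t-u)}\,du\ =\ \alpha^{-r}e^{\alpha t},\qquad \alpha>0 .
\end{equation}
The resolvent $m:=\sum_{j\ge1}k^{*j}$ vanishes for $u<0$, and
\[
  m(u)\ =\ \sum_{j\ge1}\frac{u^{jr-1}}{(jr-1)!}
      \ =\ \frac1r\sum_{\omega^r=1}\omega e^{\omega u},\qquad u\ge0 .
\]
Hence, for all real~$u$,
\begin{equation}\label{m-bounds}
  0\le m(u)\le e^u,\qquad |m(u)-e^u/r|\le e^{\beta u}.
\end{equation}

We use the standard isometry for compensated point
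processes~\cite[Section~II.3]{IW}. Suppose that points $(s,P)$ occur with
predictable intensity $\nu(s)\,ds\,\mu(dP)$, and that $J(s,P)$ is predictable,
with $\ex\iint J^2\nu\,d\mu\,ds<\infty$. Then the integral of~$J$ up to time~$t$
against the compensated process is a martingale with mean zero and second moment
$\ex\int_0^t\!\int J^2\nu\,d\mu\,ds$.

\subsection{Growth of the branching process}

Consider the branching process with one ancestor, born at time $\tau_0^*=0$, in
which each individual independently has children according to a Poisson process
of rate $k(u)$ at age~$u$. Let $\xi$ be the counting measure of the birth times
$\tau_j^*$, $j\ge0$. The total birth rate at time~$t$ is
\[
  A(t)\ :=\ (k*\xi)(t)\ =\ \sum_{j\ge0}k(t-\tau_j^*).
\]
The birth times in generation $j\ge1$ have mean density $k^{*j}$. Thus there is
no explosion, and $\ex A=k+k*m=m$. Put $M(ds):=\xi(ds)-A(s)\,ds$, including the
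unit atom at~$0$. For deterministic~$f$, the isometry and~\eqref{m-bounds} give
\begin{equation}\label{isometry}
  \ex\Bigl\{\Bigl(\int_{[0,\infty)}f\,dM\Bigr)^2\Bigr\}
   \ \le\ f(0)^2+\int_0^\infty f(s)^2e^s\,ds .
\end{equation}
In particular,
\[
  W\ :=\ \int_{[0,\infty)}e^{-s}M(ds)\qquad\text{has}\qquad
  \ex W=1,\quad \ex W^2\le2 .
\]
It is the limit, almost surely and in mean square, of the martingale
\[
  \int_{[0,t]}e^{-s}M(ds)
  \ =\ \sum_{\tau_j^*\le t}e^{-\tau_j^*}\int_{t-\tau_j^*}^\infty e^{-u}k(u)\,du
  \ =\ e^{-t}\sum_{\tau_j^*\le t}\ \sum_{i=0}^d\frac{(t-\tau_j^*)^i}{i!}\,.
\]
So $W\ge0$, and $W$ is the random variable denoted by $W_*^{[d+1]}(\infty)$
in~\cite{BR}.

\begin{lem}\label{growth}
For all real $t$, $\ \ex\{(A(t)-We^t/r)^2\}\le 3e^{2\beta t}$.
\end{lem}

\begin{proof}
We have $A=k*M+k*A$, and $A$ is locally bounded and vanishes for $t<0$.
Iteration gives $A=m*M$, so that
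\[
  A(t)-We^t/r\ =\ \int_{[0,\infty)}\{m(t-s)-e^{t-s}/r\}\,M(ds).
\]
By \eqref{m-bounds} and~\eqref{isometry}, the second moment of this is at most
$e^{2\beta t}\{1+\int_0^\infty e^{(1-2\beta)s}ds\}\le3e^{2\beta t}$.
\end{proof}

The function $h(x):=h_d(x)=1-\ex\exp\{-e^xW\}$ is non-decreasing, and $h(0)>0$
because $\ex W=1$. It is $1$-Lipschitz, because $ze^{-z}\le1$. Since
$0\le z-1+e^{-z}\le z^2/2$ for $z\ge0$, we also have
\begin{equation}\label{h-small}
  0\ \le\ e^x-h(x)\ \le\ e^{2x}.
\end{equation}

\begin{lem}\label{h-lemma}
{\rm(1)} The function $h$ satisfies $h=1-\exp\{-k*h\}$.

\noindent{\rm(2)} Almost surely $W>0$, and, for $x\ge0$,
\[
  \ex\{1-h(2x+\log W)\}\ \le\ 4\exp\{-h(0)x^r/r!\}.
\]
\end{lem}

\begin{proof}
Let $\sigma_1,\sigma_2,\ldots$ be the birth times of the ancestor's children.
The families that they found yield independent copies $(A_i,W_i)$ of $(A,W)$,
independent of the~$\sigma_i$, and $A(t)=k(t)+\sum_iA_i(t-\sigma_i)$. By
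Lemma~\ref{growth} and~\eqref{k-exp},
\[
  \ex\sum_i\bigl|A_i(t-\sigma_i)-W_ie^{t-\sigma_i}/r\bigr|\ \le\ ce^{\beta t}.
\]
Thus $re^{-t}A(t)$ converges in mean to $\sum_ie^{-\sigma_i}W_i$ as
$t\to\infty$. It also converges to~$W$, so the two are equal. The formula for
the Laplace functional of the marked Poisson process $(\sigma_i,W_i)$ now gives
\[
  \ex\exp\{-e^xW\}\ =\ \exp\Bigl\{-\int_0^\infty k(u)
     \bigl(1-\ex\exp\{-e^{x-u}W\}\bigr)\,du\Bigr\},
\]
which is Part~1.

Since $h(x-u)\ge h(0)$ for $0\le u\le x$, Part~1 implies that
$1-h(x)\le\exp\{-h(0)x^r/r!\}$. By Markov's inequality,
$\pr[W\le e^{-x}]\le e\{1-h(x)\}$, and so $W>0$ a.s. On the event
$\{W>e^{-x}\}$, we have $1-h(2x+\log W)\le1-h(x)$. Part~2 follows, as $1+e\le4$.
\end{proof}

\subsection{Coupling with the gossip process}\label{coupling}

Let $\mu$ be the uniform distribution on~$C$, and set
\[
  B(P,u):=\KK(P,u/\lambda_0),\quad q(u):=\mu(B(P,u)),\quad
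  F(t):=L^{-1}V(t/\lambda_0),
\]
with $q(u):=0$ for $u<0$. In the new time scale, contacts are made at rate
$NF(t)$, where $N:=\rho L/\lambda_0=\Lambda/d!$. By the symmetry of the metric,
\begin{equation}\label{symmetry}
  \mu\{P\colon Q\in B(P,u)\}\ =\ q(u)\qquad\text{for every }Q\in C .
\end{equation}
With $T:=2\log N$ and $\eta:=c_g(T\Lambda^{-1/d})^\gamma$,
assumption~\eqref{volumes} gives
\begin{equation}\label{flat}
  |Nq(u)-k(u)|\ \le\ \eta k(u),\qquad u\le T .
\end{equation}
For bounded~$\Lambda$, the theorem holds simply by taking $c$ large. Since
$2b<\gamma/d$, we may therefore suppose in all estimates that
\begin{equation}\label{large}
  N^{b/4}\ge r\qquad\text{and}\qquad \eta T\le e^{-bT}.
\end{equation}
In particular, $T\ge4$ and $\eta\le\eta T\le1$, and
\begin{equation}\label{eta-small}
  \eta e^t\ \le\ \eta Te^t\ \le\ e^{\beta t},\qquad t\le T .
\end{equation}

We construct both processes from one Poisson process of points $(s,y,P)$ in
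$(0,\infty)^2\times C$, with intensity $ds\,dy\,\mu(dP)$. Each starts with an
island at~$P_0$. Proceeding forwards in time, the point $(s,y,P)$ creates an
island centred at~$P$ in the gossip process if $y\le NF(s-)$, and in the
branching process if $y\le A(s)$. Each process then has the required rate. The
times $\tau_j^*$ do not depend on the third coordinates, so that, given these
times, the centres $P_j^*$, $j\ge1$, of the branching islands are independent
with distribution~$\mu$.

The curve with which $F$ is to be compared, and the scaled mean error, are
\[
  H(t)\ :=\ h\bigl(t+\log\{W/(rN)\}\bigr),\qquad
  \delta(t)\ :=\ N\,\ex|F(t)-H(t)|,\qquad t\in\mathbb{R}.
\]
The following Gronwall inequality is used once in each phase.

\begin{lem}\label{gronwall}
Let $f$ and $g$ be bounded, non-negative measurable functions vanishing outside
$[0,T]$, and suppose that $f\le g+(1+\eta)\,k*f$ on $[0,T]$. Then
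\[
  f(t)\ \le\ g(t)+6\int_0^te^{t-s}g(s)\,ds,\qquad 0\le t\le T .
\]
\end{lem}

\begin{proof}
Iteration gives $f\le g+\sum_{j\ge1}(1+\eta)^jk^{*j}*g$ on $[0,T]$, the remainder
after $n$ steps being at most $2^nT^{nr}\sup f/(nr)!$. With
$\theta:=(1+\eta)^{1/r}$ and $0\le u\le T$,
\[
  \sum_{j\ge1}(1+\eta)^jk^{*j}(u)\ =\ \theta m(\theta u)
  \ \le\ 2e^{u+\eta T}\ \le\ 6e^u. \qedhere
\]
\end{proof}

\begin{lem}\label{early}
For all $t\le t_0:=\frac34\log N$, we have $\delta(t)\le ce^{\beta t}$.
\end{lem}

\begin{proof}
For $0\le t\le T$, let $F^*(t)$ be the $\mu$-measure of the union of the
branching islands, and let $S(t):=\sum_jq(t-\tau_j^*)$ be the sum of their
measures. Then $F^*\le S$. By~\eqref{symmetry} and Bonferroni's inequality,
\[
  \ex\{F^*(t)\mid\xi\}\ =\ 1-\prod_{j\ge0}\{1-q(t-\tau_j^*)\}
  \ \ge\ S(t)-\tfrac12S(t)^2 .
\]
Now $|NS-A|\le\eta A$ by~\eqref{flat}, while $\ex A(t)\le e^t$, and
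$\ex\{A(t)^2\}\le ce^{2t}$ by Lemma~\ref{growth}. Hence
\[
  \ex|NF^*(t)-A(t)|\ \le\ \eta e^t+ce^{2t}/N .
\]

Next, $|F(t)-F^*(t)|$ is at most the sum of the measures of the islands that
belong to just one of the two processes. Such islands are created at rate
$|NF(s-)-A(s)|$. So, by~\eqref{flat}, the function $\Delta(t):=\ex|NF(t)-A(t)|$
satisfies
\[
  \Delta(t)\ \le\ \eta e^t+ce^{2t}/N+(1+\eta)(k*\Delta)(t),\qquad 0\le t\le T .
\]
Lemma~\ref{gronwall} gives $\Delta(t)\le c(\eta Te^t+e^{2t}/N)$ on $[0,T]$, and
$\Delta(t)=0$ for $t<0$.

Finally, $|NH(t)-We^t/r|\le W^2e^{2t}/N$ by~\eqref{h-small}. Together with
Lemma~\ref{growth}, these bounds show that
\[
  \delta(t)\ \le\ c\,(\eta Te^t+e^{2t}/N+e^{\beta t}),\qquad t\le T .
\]
The first term is at most $e^{\beta t}$ by~\eqref{eta-small}. So is the second
when $t\le t_0$: this is clear for $t<0$, and $e^{2t}/N\le e^{2t/3}$ for
$0\le t\le t_0$.
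\end{proof}

\section{The deterministic phase}\label{deterministic}

\subsection{Outline}

Whatever the value of~$W$, Lemma~\ref{h-lemma}\,(1) shows that
\begin{equation}\label{H-eqn}
  H\ =\ 1-\exp\{-k*H\}.
\end{equation}
We prove that $F$ satisfies almost the same equation, with a random error of
order about $N^{-1/2}$. After time~$t_0$, this is much smaller than $e^t/N$, the
size of the branching approximation to~$F$. By Lemma~\ref{gronwall}, errors
grow no faster than~$e^t$, so the relative accuracy reached at~$t_0$ persists.
Monotonicity then makes the estimate uniform in time.

\subsection{Calculations}

\begin{lem}\label{avrami}
For $0\le t\le T$,
\[
  \ex\bigl|1-F(t)-\exp\{-N(q*F)(t)\}\bigr|\ \le\ cT^{d+1/2}N^{-1/2}.
\]
\end{lem}

\begin{proof}
Fix~$t$, and denote the contacts of the gossip process by $(\tau_j,P_j)$,
$j\ge0$. For $0\le s\le t$, let
\[
  Z(s)\ :=\ 1-\mu\Bigl(\bigcup_{\tau_j\le s}B(P_j,t-\tau_j)\Bigr).
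\]
This is the proportion of~$C$ that the islands born by time~$s$ will leave
uncovered at time~$t$. It is adapted, with $Z(0)=1-q(t)$ and $Z(t)=1-F(t)$.
A contact at~$P$ at time~$s$ decreases~$Z$ by the predictable amount
\[
  J(s,P)\ :=\ \mu\Bigl(B(P,t-s)\setminus\bigcup_{\tau_j<s}B(P_j,t-\tau_j)\Bigr)
  \ \le\ q(t-s),
\]
and $\int J(s,P)\,\mu(dP)=q(t-s)Z(s-)$, by \eqref{symmetry} and Fubini's theorem.
Contacts are made at rate $NF(s-)\le N$. Hence, with $\kappa(s):=NF(s)q(t-s)$,
the process
\[
  X(s)\ :=\ Z(s)-1+\int_0^s\kappa(u)Z(u)\,du,\qquad 0\le s\le t,
\]
is a martingale with $X(0)=-q(t)$. Since $q\le2T^d/N$ on $[0,T]$, the isometry
gives
\[
  \ex\{X(t)^2\}\ \le\ q(t)^2+N\int_0^tq(u)^2\,du\ \le\ 8T^{2d+1}/N .
\]

The function $Z-X$ is absolutely continuous, equals $1$ at~$0$, and satisfies
$(Z-X)'=-\kappa(Z-X)-\kappa X$. Solving this linear equation on each sample
path, we find that
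\[
  Z(t)-\exp\Bigl\{-\int_0^t\kappa\Bigr\}
  \ =\ X(t)-\int_0^t\kappa(s)\exp\Bigl\{-\int_s^t\kappa\Bigr\}X(s)\,ds .
\]
The weight multiplying $X(s)$ is non-negative and has integral at most~$1$, so
the right-hand side has modulus at most $2\sup_{s\le t}|X(s)|$. Since
$\int_0^t\kappa=N(q*F)(t)$, the lemma follows from Doob's inequality
$\ex\sup_{s\le t}X(s)^2\le4\,\ex\{X(t)^2\}$.
\end{proof}

\begin{lem}\label{late}
For $t_0<t\le T$, we have $\delta(t)\le cN^{-3b/4}e^t$.
\end{lem}

\begin{proof}
By~\eqref{flat}, on $[0,T]$,
\[
  |Nq*F-k*H|\ \le\ \eta\,k*F+k*|F-H|\ \le\ (1+\eta)\,k*|F-H|+\eta\,k*H,
\]
and $N\ex(k*H)(t)\le e^t$ by \eqref{h-small} and~\eqref{k-exp}. The function
$e^{-z}$ is $1$-Lipschitz in $z\ge0$, so comparing Lemma~\ref{avrami}
with~\eqref{H-eqn} gives
\[
  \delta(t)\ \le\ (1+\eta)(k*\delta)(t)+\eta e^t+cT^{d+1/2}N^{1/2},
  \qquad 0\le t\le T .
\]
For $t_0<t\le T$, the last two terms are at most $ce^{\beta t}$,
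by~\eqref{eta-small} and because $e^{\beta t_0}\ge N^{9/16}$. The values
of~$\delta$ on $(-\infty,t_0]$ also contribute at most $ce^{\beta t}$ to
$(k*\delta)(t)$, by Lemma~\ref{early} and~\eqref{k-exp}. Thus
Lemma~\ref{gronwall} applies to the restrictions of $\delta(t)$ and of
$ce^{\beta t}$ to $(t_0,T]$, and yields
\[
  \delta(t)\ \le\ ce^{\beta t}+c\int_{t_0}^te^{t-s}e^{\beta s}\,ds
  \ \le\ ce^{t-bt_0}\ =\ cN^{-3b/4}e^t. \qedhere
\]
\end{proof}

We can now prove the law of large numbers. As in~\cite{BR}, the time shift is
defined on the probability space that carries the coupling.

\begin{thm}\label{main}
For any $d$-dimensional gossip process satisfying~\eqref{volumes}, there is a
random variable~$U$, with $e^U$ distributed as~$W$, such that
\[
  \ex\sup_{x\in\mathbb{R}}\bigl|L^{-1}V(\lambda_0^{-1}\{\log\Lambda+x\})
     -h_d(x+\log C_d+U)\bigr|\ \le\ c\Lambda^{-b/4}.
\]
Here $b$ is given by~\eqref{b-def}, $c$ depends only on $d$, $\gamma$ and~$c_g$,
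and $h_d(x)=1-\ex\exp\{-e^xW\}$ satisfies
\[
  h_d(x)\ =\ 1-\exp\Bigl\{-\int_0^\infty\frac{u^d}{d!}\,h_d(x-u)\,du\Bigr\}.
\]
In particular, \eqref{goal} holds with $a_1=a_2=b/8$.
\end{thm}

\begin{proof}
The equation for~$h_d$ is Lemma~\ref{h-lemma}\,(1). Take $U:=\log W$. Since
$\Lambda/(rN)=C_d$, we have $H(\log\Lambda+x)=h_d(x+\log C_d+U)$, and the
supremum in the theorem is $\sup_t|F(t)-H(t)|$.

Let $t_1:=(1+b/4)\log N$, so that $t_1+1\le T$, and put
$I:=\int_{-\infty}^{t_1+1}|F-H|\,dt$. By Lemmas \ref{early} and~\ref{late},
\begin{equation}\label{I-bound}
  \ex I\ \le\ cN^{-1}\bigl(e^{\beta t_0}+N^{-3b/4}e^{t_1}\bigr)
  \ \le\ c\,(N^{-1/4}+N^{-b/2})\ \le\ cN^{-b/2}.
\end{equation}

Both $F$ and $H$ are non-decreasing with values in $[0,1]$, and $H$ is
$1$-Lipschitz. Fix $t\le t_1$, and let $\varepsilon:=|F(t)-H(t)|\le1$. For
$0\le u\le\varepsilon$, we have $|F-H|\ge\varepsilon-u$ at $t+u$ if
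$F(t)\ge H(t)$, and at $t-u$ otherwise. Hence $\varepsilon\le\sqrt{2I}$. It
follows that, for $t>t_1$, both $F(t)$ and $H(t)$ lie between
$H(t_1)-\sqrt{2I}$ and~$1$. Therefore
\begin{equation}\label{sup-bound}
  \sup_t|F(t)-H(t)|\ \le\ \sqrt{2I}+1-H(t_1).
\end{equation}

Now $H(t_1)=h(2x_1+\log W)$, where $2x_1:=\frac b4\log N-\log r$ is non-negative
by~\eqref{large}. Since $r\ge2$, Lemma~\ref{h-lemma}\,(2) gives
$\ex\{1-H(t_1)\}\le c/N$. Taking expectations in~\eqref{sup-bound}, and using
$\ex\sqrt I\le\sqrt{\ex I}$ with~\eqref{I-bound}, gives the bound
$cN^{-b/4}\le c\Lambda^{-b/4}$. Markov's inequality then yields~\eqref{goal}.
\end{proof}

We have not tried to optimize the exponents. The proof uses the geometry only
through \eqref{symmetry} and~\eqref{flat}, and hence only involves balls of
radius at most $2\lambda_0^{-1}\log\Lambda$. For the model of~\cite{CD}, on a
square torus of side~$n$ with $v=1/2$ and $\rho=n^{-\alpha}$, $\alpha<3$, one can
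take $\gamma=2$. Then $\Lambda=2n^{2(1-\alpha/3)}$ and $b=1/4$, and the expected
uniform error is $O(\Lambda^{-1/16})$.

\end{document}
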